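\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Sp}[1]{\mathcal{S}^{#1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
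\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{\bfseries Moments of Gaussian permanents\\ and the square lattice shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $n\times n$ matrix of independent standard complex Gaussian variables, and let $R(n,l)$ be the ratio of $\E|\per X|^{2l}$ to $n!^{2l}l!^{2n}/(nl)!$. Nezami conjectured that $R(n,l)$ has a limit as $n,l\to\infty$, and that $R(n,l)<2$ for $n,l\ge3$. We prove that the limit exists and equals $\sqrt e$, with no relation assumed between $n$ and $l$. We also prove that $R(n,l)$ is bounded for $n,l\ge3$, and is less than $2$ with at most finitely many exceptions. The proof estimates the transition matrices of the cyclic module generated by $\per(X)^l$.

The same estimates determine the mixing time of H{\aa}stad's shuffle, which alternately randomizes all rows and all columns of a square array. Exactly four rounds are needed in total variation, where H{\aa}stad's bound gives eleven, and exactly six in the uniform norm. After three rounds the total variation distance tends to $\erf(1/4)$.

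\smallskip\noindent{\bfseries Keywords:}
Permanent, Gaussian matrices, transition matrices, Schur--Weyl duality, square lattice shuffle, contiguity.

\smallskip\noindent{\bfseries 2020 Mathematics Subject Classification:}
15A15, 20C30, 60B15, 60B20.
\end{abstract}

\section{Introduction}

Let $X=(x_{ij})_{1\le i,j\le n}$ be a matrix of independent standard complex Gaussian variables, so that $\E|x_{ij}|^2=1$, and let
$$
\per X=\sum_{\sigma\in\sym n}x_{1\sigma(1)}\cdots x_{n\sigma(n)}
$$
be its \emph{permanent}. Up to scaling, $|\per X|^2$ models an output probability in boson sampling \cite{AA}. Its first two moments are $n!$ and $n!(n+1)!$. To study the higher ones, Nezami \cite{N} introduced the ratio
\begin{equation}\label{eq:R}
R(n,l)=\frac{(nl)!}{n!^{2l}\,l!^{2n}}\,\E|\per X|^{2l}.
\end{equation}
He proved that $R(n,l)=R(l,n)$, and that $R(n,l)\ge13/8$ for $n,l\ge4$. Guided by exact computations with $\min(n,l)\le4$, he proposed the \emph{permanent moment growth conjecture}. It has two parts.
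\begin{itemize}
\item[(A)] $R(n,l)$ approaches a constant as both $n$ and $l$ increase.
\item[(B)] $R(n,l)<2$ for all $n,l\ge3$.
\end{itemize}
Facchi, Mariano, Parisi, Pascazio and Scardicchio \cite{FMPPS} recently obtained the asymptotics of each \emph{fixed} moment by a saddle point method. That method evaluates an integral of dimension $2\min(n,l)^2$, and so concerns the case where one parameter stays bounded.

The number $R(n,l)$ also measures the quality of a shuffle. Arrange $N=nl$ cards in $n$ rows and $l$ columns. In odd rounds permute each row, and in even rounds each column, uniformly and independently. Let $\sP_r$ be the law of the permutation after $r$ rounds, and let $\sU$ be the uniform law. Then $R(n,l)-1$ is the $\chi^2$-distance of $\sP_3$ from $\sU$ \cite{N}. For $n=l$ this is the \emph{square lattice shuffle} of H{\aa}stad \cite{H1}. His estimate, as corrected in \cite{H2}, is
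$$
\dtv(\sP_r,\sU)=O\bigl(N^{1-j/4}(\log N)^{j/2}\bigr),\qquad j=\lfloor(r-1)/2\rfloor,
$$
which tends to zero for $r\ge11$. It leaves the least sufficient number of rounds undetermined. Row and column subgroups also play a central role in the recent proofs that the Thorp shuffle mixes in logarithmic time \cite{O1,O2}. The estimates there are designed for an induction which tolerates large losses. For example, the compatibility estimate of \cite{O2} loses a factor $\exp(O(N^{0.54}))$ on nearly square arrays.

Our starting point is an idea of Kimoto, Matsumoto and Wakayama \cite{KMW}. They showed that the $\mathfrak{gl}_n$-module generated by the $l$-th power of the $\alpha$-determinant is governed by \emph{transition matrices} $F^\lambda_{n,l}(\alpha)$, one for each partition $\lambda$ of $N$. In the Appendix to \cite{KMW}, Kimoto realized these matrices by compressing a weighted sum over the column group of a rectangle to the invariants of the row group, and suggested their traces as more tractable objects. The permanent is the case $\alpha=1$. The question in \cite{KMW} is the rank of these matrices. We ask instead for their \emph{size}, because Nezami's expansion of the moments can be written as
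\begin{equation}\label{eq:intro}
R(n,l)=\sum_{\lambda\vdash N}f^\lambda\tr\bigl(n!^{-l}F^\lambda_{n,l}(1)\bigr)^2,
\end{equation}
where $f^\lambda$ is the number of standard tableaux of shape $\lambda$.

We prove that, as $nl\to\infty$ in any manner with $n,l\ge3$,
\begin{equation}\label{eq:intromain}
R(n,l)=c_{\min(n,l)}+o(1),\qquad
c_m=\Bigl(1-\frac1{(m-1)^2}\Bigr)^{-(m-1)^2/2}
\end{equation}
(Theorem \ref{thm:main}). The numbers $c_m$ decrease from $c_3=16/9$ to $\sqrt e$. Thus (A) holds, with the constant $\sqrt e$. Moreover $R(n,l)$ is bounded on the whole range $n,l\ge3$, and (B) holds with at most finitely many exceptions. We do \emph{not} prove that there are no exceptions; see Section \ref{sec:two}.

For the square lattice shuffle we obtain a complete answer (Theorem \ref{thm:shuffle}):
$$
\dtv(\sP_3,\sU)\to\erf(1/4)=0.276\ldots,\qquad
\dtv(\sP_r,\sU)\sim\frac{N^{(3-r)/2}}{2\sqrt\pi}\quad(r\ge4).
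$$
So four rounds are necessary and sufficient, and we show that the corresponding number for the uniform norm is six. It also follows that the union of $l$ random perfect matchings is contiguous to the bipartite configuration model whenever $n,l\to\infty$ (Corollary \ref{cor:contig}).

The main new estimate concerns the part $R_d$ of the sum \eqref{eq:intro} with $\lambda_1=N-d$. We show that
$$
R_d\le C^d\Bigl(\frac1d+\frac1n+\frac1l+\frac dN\Bigr)^{d/4}
$$
with an absolute constant $C$ (Theorem \ref{thm:low}). There is no prefactor depending on $n$ or $l$, and the bound is useful for $d$ up to a constant multiple of $N$. Larger $d$ are treated through the traces of the transition matrices. That step is essentially a special case of an estimate in \cite{O1}, and we give a short proof of what we need.

Section 2 fixes the notation and computes the first transition matrices. Section 3 contains the two estimates. We deduce \eqref{eq:intromain} in Section 4 and treat the shuffle in Section 5. Section 6 describes what remains open.

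\section{Preliminaries on transition matrices}

Let $n,l\ge2$ and $N=nl$. Write $[n]=\{1,\dots,n\}$ and $L^{\underline t}=L(L-1)\cdots(L-t+1)$. We often use
\begin{equation}\label{eq:falling}
L^{\underline t}\ge (L!)^{t/L}\ge(L/e)^t\qquad(0\le t\le L).
\end{equation}
Let $G=\sym N$ act on the set of cells $\Omega=[n]\times[l]$, and put $\row(i,j)=i$. Denote by $K\cong\sym l^n$ the row group and by $H\cong\sym n^l$ the column group. For a subgroup $L$, the element $e_L=|L|^{-1}\sum_{g\in L}g$ acts in any unitary representation as the orthogonal projection onto the $L$-fixed vectors. Let $\Sp\lambda$ be the irreducible unitary $G$-module for $\lambda\vdash N$. Its dimension is $f^\lambda$ and its character is $\chi^\lambda$. For Young's rule, the branching rule, the hook formula and Schur--Weyl duality we refer to \cite{FH}.

By \cite[Appendix]{KMW}, $F^\lambda_{n,l}(1)$ is the matrix of $|H|\,e_Ke_He_K$ on the $K$-fixed vectors of $\Sp\lambda$. We work with the normalized operator
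$$
T_\lambda=e_Ke_He_K\big|_{\Sp\lambda},\qquad 0\le T_\lambda\le1 .
$$
Young's rule shows that $T_\lambda=0$ unless the length of $\lambda$ satisfies
\begin{equation}\label{eq:length}
\ell(\lambda)\le\min(n,l)\le\sqrt N .
\end{equation}

\begin{prop}[Nezami \cite{N}]\label{prop:expansion}
We have $R(n,l)=\sum_{\lambda\vdash N}f^\lambda\tr T_\lambda^2$. In particular $R(n,l)=R(l,n)$.
\end{prop}

\begin{proof}
We have $\per(X)^l=\sum_{h\in H}\prod_{\omega\in\Omega}x_{\row(\omega),\row(h\omega)}$. By Wick's formula, the inner product of the monomials for $h$ and $h'$ is the number of $k\in K$ with $h'kh^{-1}\in K$. Hence $\E|\per X|^{2l}$ is $|K|^2|H|^2$ times the coefficient of the identity in $(e_Ke_H)^2$. This coefficient is $1/N!$ times the trace of $(e_Ke_H)^2$ in the regular representation. The trace is symmetric in $K$ and $H$.
\end{proof}

As an element of $\C[G]$, the law $\sP_r$ is the product $e_Ke_He_K\cdots$ of $r$ factors. Let $p_r=N!\,\sP_r$ be its density with respect to $\sU$. For $r\ge2$ we have $\sP_r\sP_r^*=(e_Ke_He_K)^{r-1}$, so the Plancherel formula gives
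\begin{equation}\label{eq:plancherel}
\E_{\sU}\,p_r^2=\sum_{\lambda\vdash N}f^\lambda\tr T_\lambda^{r-1},
\qquad\text{and in particular}\qquad
\E_{\sU}\,p_3^2=R(n,l).
\end{equation}

We call $d=N-\lambda_1$ the \emph{level} of $\lambda$, and put
$$
R_d=\sum_{\lambda_1=N-d}f^\lambda\tr T_\lambda^2\qquad(0\le d<N).
$$
Thus $R_0=1$. Let $\cI_d\subset\Omega^d$ be the set of tuples of distinct cells. We regard $\ell^2(\cI_d)$ as the submodule of $\ell^2(\Omega^d)$ of functions vanishing outside $\cI_d$. Let $\cH_d$ be the sum of its isotypic components of level $d$.

\begin{lem}\label{lem:harmonic}
The sum of any $f\in\cH_d$ over any one of its $d$ variables is zero, and
$$
R_d\le\binom Nd\tr_{\cH_d}(e_Ke_H)^2 .
$$
\end{lem}

\begin{proof}
Summation over one variable is an intertwiner from $\ell^2(\cI_d)$ to $\ell^2(\cI_{d-1})$. By Young's rule the latter has only components of level less than $d$. This proves the first claim. If $\lambda=(N-d,\tau)$, then $\Sp\lambda$ occurs in $\ell^2(\cI_d)$ with multiplicity $f^\tau$. Since $f^\lambda\le\binom Ndf^\tau$, the second claim follows.
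\end{proof}

Put $\vartheta=(l-1)/(N-1)$, so that $\vartheta\le1/n$, and define a function on $\Omega^2$ by
$$
y_K(\omega,\omega')=\boldsymbol1[\row(\omega)=\row(\omega')]-\vartheta\quad(\omega\ne\omega'),
\qquad y_K(\omega,\omega)=0.
$$
Define $y_H$ in the same way from the columns and $\vartheta'=(n-1)/(N-1)$. Both functions are symmetric and sum to zero in each variable. Hence they lie in the copy of $\Sp{(N-2,2)}$ in $\cH_2$. The next lemma recovers the first terms computed in \cite{N}.

\begin{lem}\label{lem:two}
We have $T_{(N-1,1)}=0$ and $T_{(N-2,1,1)}=0$. On $\Sp{(N-2,2)}$ the operator $e_Ke_H$ is a multiple of $y_Ky_H^*$, and $T_{(N-2,2)}$ is $1/N$ times the projection onto $y_K$.
\end{lem}

\begin{proof}
On $\ell^2(\Omega)$ the operator $e_Ke_H$ is the projection onto the constants, which settles level one. Let $f\in\cH_2$ be $K$-fixed and let $f'\in\cH_2$ be $H$-fixed. On $\cI_2$, the function $f$ is given by a matrix $F$ indexed by pairs of rows, and $f'$ by a matrix $F'$ indexed by pairs of columns. By Lemma \ref{lem:harmonic}, the entries of $F$ add up to $l^{-1}\tr F$ and those of $F'$ to $n^{-1}\tr F'$. Hence
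$$
\langle f,f'\rangle=(N^{-1}-1)\tr F\cdot\overline{\tr F'} .
$$
Now $\tr F$ is proportional to $\langle f,y_K\rangle$, and $\tr F'$ to $\langle f',y_H\rangle$. So $e_Ke_H$ is a multiple of $y_Ky_H^*$ on all of $\cH_2$. Finally,
$$
\frac{\langle y_K,y_H\rangle^2}{\|y_K\|^2\|y_H\|^2}
=\frac{\vartheta\vartheta'}{(1-\vartheta)(1-\vartheta')}=\frac1N .\qedhere
$$
\end{proof}

\begin{example}
Let $n=2$. By \cite[Theorem 4.1]{KMW}, the transition matrix for $(2l-s,s)$ is a scalar, and its normalized value at $\alpha=1$ is $2^{-s}\,{}_2F_1(-s,l-s+1;-l;-1)$. For $s=2$ this is $1/(2l)$, as Lemma \ref{lem:two} predicts. The formula for the fourth moment gives
$$
R(2,l)=(l+1)\binom{2l}l4^{-l}\sim\sqrt{l/\pi}.
$$
So the hypothesis $n,l\ge3$ in \eqref{eq:intromain} is necessary. \qed
\end{example}

\section{Estimates for the transition matrices}

\subsection{Low levels}

\begin{thm}\label{thm:low}
{\upshape(1)} For $1\le d<N$ we have
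$$
R_d\le10^{5d}\Bigl(\frac1d+\frac1n+\frac1l+\frac dN\Bigr)^{d/4}.
$$
{\upshape(2)} Fix $d$ and let $\min(n,l)\to\infty$. Then $R_d\to0$ if $d$ is odd, and $\limsup R_d\le1/(2^jj!)$ if $d=2j$.
\end{thm}

We identify $\Omega^d$ with $[n]^d\times[l]^d$, and write $x=(a,b)$ for a tuple with row indices $a$ and column indices $b$. Let $t_\omega(x)$ be the number of occurrences of the cell $\omega$ in $x$. Define
\begin{equation}\label{eq:kappa}
\kappa(x)=\sum_{S\subset[d]}(-1)^{d-|S|}\,\boldsymbol1[\,x|_S\text{ is injective}\,]
=\prod_{\omega\in\Omega}(-1)^{t_\omega(x)}\bigl(1-t_\omega(x)\bigr).
\end{equation}
The two expressions agree because the sum factors over the cells. Thus $|\kappa|\le2^d$, and $\kappa(x)=0$ if some cell occurs exactly once in $x$. Inclusion--exclusion estimates for the indicator of injectivity are used in a similar spirit in \cite{EMM}. We also put
$$
\beta_d(L)=\max_{1\le t\le\min(d,L)}\bigl(L^t/L^{\underline t}\bigr)^{d/t}.
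$$
By \eqref{eq:falling} we have $\beta_d(L)\le e^d$. For fixed $d$, $\beta_d(L)\to1$ as $L\to\infty$.

The following lemma replaces the two group averages by averages over independent indices.

\begin{lem}\label{lem:four}
Let $a,a'\in[n]^d$ and $b,b'\in[l]^d$ be independent and uniformly distributed. Then
$$
R_d\le\beta_d(n)^2\beta_d(l)^2\binom Nd\,
\E\bigl[\kappa(a,b)\kappa(a',b)\kappa(a',b')\kappa(a,b')\bigr].
$$
\end{lem}

\begin{proof}
Let $A_1$, $B_1$, $C_1$ be the orthogonal projections of $\ell^2(\Omega)$ onto the functions of the row, the functions of the column, and the constants. On $\ell^2(\Omega^d)$ consider the orthogonal projections
$$
A=A_1^{\otimes d},\qquad B=B_1^{\otimes d},\qquad B^0=(B_1-C_1)^{\otimes d}.
$$
Let $P$ and $\Pi$ be the orthogonal projections onto $\ell^2(\cI_d)$ and $\cH_d$. These two commute with $G$, and $\Pi\le P$.

The $K$-orbits in $\cI_d$ are obtained by fixing $a$. If $i$ occurs $t_i$ times in $a$, the orbit has $\prod_il^{\underline{t_i}}$ elements. So for $f\in\ell^2(\cI_d)$,
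$$
\|e_Kf\|^2=\sum_a\frac{|\sum_bf(a,b)|^2}{\prod_il^{\underline{t_i}}},\qquad
\|Af\|^2=\sum_a\frac{|\sum_bf(a,b)|^2}{l^d},
$$
where both sums run over those $a$ with all $t_i\le l$. Hence $Pe_K\le\beta_d(l)PAP$. In the same way $Pe_H\le\beta_d(n)PBP$. By Lemma \ref{lem:harmonic}, applying $C_1$ to any one variable kills $\cH_d$, so $B\Pi=B^0\Pi$. Therefore
$$
\Pi e_H\le\beta_d(n)\,\Pi B^0\Pi,\qquad
\Pi e_K\le Pe_K\le\beta_d(l)\,PAP .
$$
For positive semidefinite $V$ and $W$, the quantity $\tr(VW)^2=\tr(W^{1/2}VW^{1/2})^2$ is increasing in $V$, and by symmetry in $W$. Using this twice, together with $\Pi e_K=\Pi e_K\Pi$, we get
$$
\tr_{\cH_d}(e_Ke_H)^2\le\beta_d(n)^2\tr(\Pi e_KB^0)^2
\le\beta_d(n)^2\beta_d(l)^2\,\|APB^0\|_4^4 .
$$
Here $\|Z\|_4^4=\tr(Z^*Z)^2$ defines the Schatten $4$-norm.

Regard $\kappa$ as a multiplication operator. In \eqref{eq:kappa} the term $S=[d]$ is $P$. Every other term is a function $\varphi$ independent of some variable. Since $A_1(B_1-C_1)=0$, such a function satisfies $A\varphi B^0=0$. Thus $APB^0=A\kappa B^0=(A\kappa B)B^0$, and
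$$
\|APB^0\|_4\le\|A\kappa B\|_4 .
$$
The normalized indicators of the fibres of $a$ and of $b$ are orthonormal bases of the ranges of $A$ and $B$. In these bases $A\kappa B$ has entries $N^{-d/2}\kappa(a,b)$. Since there are $N^{2d}$ quadruples $(a,a',b,b')$, the number $\|A\kappa B\|_4^4$ is the expectation in the statement. Lemma \ref{lem:harmonic} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
(1) Call a sequence \emph{repetitive} if no value occurs in it exactly once. A uniformly random sequence of length $t\ge1$ in a set of size $L$ is repetitive with probability at most
\begin{equation}\label{eq:birthday}
2^t(t/L)^{t/2}.
\end{equation}
This is trivial for $t\ge L$. For $t<L$, note that at least $t/2$ terms must repeat an earlier term. There are at most $2^t$ choices for the set of these positions, and each repetition has conditional probability at most $t/L$.

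Let $w(a,b)$ be the indicator that $(a,b)\in\Omega^d$ is repetitive, so that $|\kappa|\le2^dw$. Put $\phi(a)=\E_b\,w(a,b)$ and $\psi(b)=\E_a\,w(a,b)$. We discard the factor $w(a',b')$ and average over $a'$ and $b'$. Then we use the Cauchy--Schwarz inequality and the independence of $a$ and $b$:
\begin{equation}\label{eq:cs}
\begin{split}
\E\bigl[w(a,b)w(a',b)w(a',b')w(a,b')\bigr]
&\le\E\bigl[w(a,b)\phi(a)\psi(b)\bigr]\\
&\le\bigl(\E w\cdot\E\phi^2\cdot\E\psi^2\bigr)^{1/2}.
\end{split}
\end{equation}
By \eqref{eq:birthday}, $\E w\le2^d(d/N)^{d/2}$.

Suppose that $i$ occurs $t_i$ times in $a$. Then $\phi(a)=0$ if some $t_i$ equals $1$. Otherwise \eqref{eq:birthday}, applied in each row, gives $\phi(a)^2\le4^dl^{-d}\prod_it_i^{t_i}$, with $0^0=1$. The vector $(t_i)$ has probability $d!/(n^d\prod_it_i!)$, and $t^t\le e^tt!$. Hence
$$
\E\phi^2\le(4e)^d\frac{d!}{N^d}\,J,
$$
where $J$ is the number of vectors $(t_1,\dots,t_n)$ of nonnegative integers different from $1$ with sum $d$. Put $z=\frac12(1+n/d)^{-1/2}$. Then $z^2/(1-z)\le d/(2n)$, so
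$$
J\le z^{-d}\Bigl(1+\frac{z^2}{1-z}\Bigr)^n\le2^de^{d/2}(1+n/d)^{d/2}.
$$
The same argument bounds $\E\psi^2$, with $l$ in place of $n$. The right side of \eqref{eq:cs} is therefore at most
$$
\bigl(8\sqrt2\,e^{3/2}\bigr)^d\frac{d!}{N^d}
\Bigl\{\frac dN\Bigl(1+\frac nd\Bigr)\Bigl(1+\frac ld\Bigr)\Bigr\}^{d/4}.
$$
The expression in braces equals $1/d+1/n+1/l+d/N$. Since $\binom Ndd!\le N^d$ and $16e^4\cdot8\sqrt2\,e^{3/2}<10^5$, the claim follows from Lemma \ref{lem:four}.

(2) Let $\pi_1,\dots,\pi_4$ be the set partitions of $[d]$ recording the coincidences in the tuples $(a,b)$, $(a',b)$, $(a',b')$, $(a,b')$. Only partitions without singleton blocks contribute to the expectation in Lemma \ref{lem:four}. The sequences $b,a',b',a$ are constant on the blocks of the joins $\pi_1\vee\pi_2$, $\pi_2\vee\pi_3$, $\pi_3\vee\pi_4$, $\pi_4\vee\pi_1$, respectively. So a given quadruple of partitions has probability at most
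$$
n^{|\pi_2\vee\pi_3|+|\pi_4\vee\pi_1|-2d}\;l^{|\pi_1\vee\pi_2|+|\pi_3\vee\pi_4|-2d}.
$$
Each join has at most $d/2$ blocks, with equality only if its two partitions are the same perfect matching. The probability is thus $o(N^{-d})$ unless all four partitions are the same perfect matching. In that case it is at most $N^{-d}$, and each factor $\kappa$ has modulus $1$. There are no perfect matchings for odd $d$, and $(2j)!/(2^jj!)$ of them for $d=2j$. Since $\beta_d(n),\beta_d(l)\to1$, Lemma \ref{lem:four} gives the claim.
\end{proof}

\subsection{High levels}

\begin{thm}\label{thm:high}
For every $\eps\in(0,1)$ there is $c>0$ such that $\sum_{d\ge\eps N}R_d\le e^{-cN}$ whenever $\min(n,l)$ is sufficiently large.
\end{thm}

We deduce this from a bound for the trace of the transition matrix.

\begin{prop}\label{prop:trace}
Let $1\le m\le\min(n,l)$ and $D=(l+1)^{mn}(n+1)^{ml}(N+1)^{m^2}$. If $\lambda\vdash N$ has $s$ boxes below its $m$-th row, then
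$$
f^\lambda\tr T_\lambda\le\binom Ns\,e^{3s}D .
$$
\end{prop}

The two devices in the proof, deleting $s$ cells and normalizing by the average one-cell states, appear in \cite{O1}. Up to the form of the constants, the next lemma is the case of trivial row and column types of the occupied-board estimate given there.

\begin{lem}\label{lem:board}
Let $m$ and $D$ be as above. Let $\Omega'\subset\Omega$ have $M=N-s\ge1$ cells, and let $K'$ and $H'$ be its row and column groups. If $\mu\vdash M$ has at most $m$ rows, then
$$
\tr_{\Sp\mu}(e_{K'}e_{H'})\le e^sD/f^\mu .
$$
\end{lem}

\begin{proof}
Let $\Pi_\mu$ be the projection onto the $\mu$-isotypic part of $(\C^m)^{\otimes\Omega'}$. This part is nonzero by Schur--Weyl duality. Take independent uniform unit vectors $u_1,\dots,u_n,v_1,\dots,v_l\in\C^m$, and put
$$
\bu=\bigotimes_{(i,j)\in\Omega'}u_i,\qquad\bv=\bigotimes_{(i,j)\in\Omega'}v_j .
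$$
By Schur's lemma, the symmetrizer on $(\C^m)^{\otimes t}$ equals $\binom{t+m-1}{t}\E(uu^*)^{\otimes t}$ for a uniform unit vector $u$. Applying this in every row and every column, we obtain
\begin{equation}\label{eq:coherent}
\tr_{\Sp\mu}(e_{K'}e_{H'})\le\tr(\Pi_\mu e_{K'}\Pi_\mu e_{H'})
\le(l+1)^{mn}(n+1)^{ml}\,\E|\bu^*\Pi_\mu\bv|^2 .
\end{equation}

Fix the vectors $u_i$ and $v_j$. The matrices $\rho=n^{-1}\sum_iu_iu_i^*$ and $\rho'=l^{-1}\sum_jv_jv_j^*$ have trace one and are almost surely invertible. Put $\tilde u_i=\rho^{-1/2}u_i$ and $\tilde v_j=\rho'^{-1/2}v_j$, and form $\tilde\bu,\tilde\bv$ from them. Every $m\times m$ matrix $Z$ satisfies $\sum_{(i,j)\in\Omega}|\tilde u_i^*Z\tilde v_j|^2=N\tr Z^*Z$. By the inequality of arithmetic and geometric means,
$$
|\tilde\bu^*Z^{\otimes M}\tilde\bv|^2\le(N/M)^M(\tr Z^*Z)^M\le e^s(\tr Z^*Z)^M .
$$
Now let $Z$ have independent standard complex Gaussian entries. Then
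\begin{equation}\label{eq:gauss}
\E_Z|\tilde\bu^*Z^{\otimes M}\tilde\bv|^2\le e^sM!\binom{M+m^2-1}M\le e^sM!\,(N+1)^{m^2}.
\end{equation}

Put $Q=\Pi_\mu(\rho^{1/2}\rho'^{1/2})^{\otimes M}$, so that $\tilde\bu^*Q\tilde\bv=\bu^*\Pi_\mu\bv$. Since $Q$ commutes with $\sym M$, Wick's formula gives
$$
\E_Z\bigl[Z^{\otimes M}\,\overline{\tr(Q^*Z^{\otimes M})}\bigr]=M!\,Q,\qquad
\E_Z|\tr(Q^*Z^{\otimes M})|^2=M!\tr Q^*Q .
$$
The Cauchy--Schwarz inequality and \eqref{eq:gauss} now yield
$$
|\bu^*\Pi_\mu\bv|^2\le e^s(N+1)^{m^2}\tr Q^*Q .
$$
Let $\pi_\mu$ be the irreducible representation of $GL_m$ with highest weight $\mu$. We have $f^\mu\tr\pi_\mu(\rho)\le\tr\rho^{\otimes M}=1$, and likewise for $\rho'$. As $\pi_\mu(\rho)$ and $\pi_\mu(\rho')$ are positive,
$$
\tr Q^*Q=f^\mu\tr\bigl(\pi_\mu(\rho)\pi_\mu(\rho')\bigr)
\le f^\mu\tr\pi_\mu(\rho)\tr\pi_\mu(\rho')\le1/f^\mu .
$$
Inserting these bounds in \eqref{eq:coherent} proves the lemma.
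\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
Let $\mu$ consist of the first $m$ rows of $\lambda$, and let $\tau\vdash s$ consist of the others. The module induced from $\Sp\mu$, from $\sym{N-s}$ to $G$, contains $\Sp\lambda$ with multiplicity $f^\tau$. Its character at $g$ is the sum of $\chi^\mu(g|_{\Omega\setminus x})$ over the tuples $x\in\cI_s$ fixed by $g$.

If $k\in K$, $h\in H$ and $kh\omega=\omega$, then $h\omega=k^{-1}\omega$ lies in both the column and the row of $\omega$. So $k$ and $h$ both fix $\omega$. Write $K_x$ and $H_x$ for the stabilizers of $x$. Since $e_Ke_H$ has nonnegative trace in every representation, we get
$$
f^\tau\tr T_\lambda\le\sum_{x\in\cI_s}\frac{|K_x|}{|K|}\,\frac{|H_x|}{|H|}\tr_{\Sp\mu}(e_{K_x}e_{H_x}).
$$
By \eqref{eq:falling}, the two ratios are at most $(e/l)^s$ and $(e/n)^s$. There are at most $N^s$ terms, so Lemma \ref{lem:board} gives $f^\tau\tr T_\lambda\le e^{3s}D/f^\mu$. Finally $f^\lambda\le\binom Nsf^\mu f^\tau$.
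\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Choose $\eta\in(0,\eps/2)$ with $(e/\eta)^{2\eta}e^{6\eta}\le2^{\eps/4}$. Then choose $m$ with $(\eta m/2e)^\eta\ge e^9$. For this fixed $m$ we have $D=e^{o(N)}$ as $\min(n,l)\to\infty$.

Let $\lambda$ have level at least $\eps N$ and satisfy \eqref{eq:length}. Define $\mu,\tau,s$ as in the preceding proof, and note that $f^\lambda\ge f^\mu f^\tau$. Since $\tr T_\lambda^2\le(\tr T_\lambda)^2$, Proposition \ref{prop:trace} gives
\begin{equation}\label{eq:term}
f^\lambda\tr T_\lambda^2\le\binom Ns^2e^{6s}\,\frac{e^{o(N)}}{f^\mu f^\tau}.
\end{equation}

Suppose that $s\ge\eta N$. Every hook of $\tau$ has length at most $N/m+\sqrt N\le2N/m$. Hence $f^\tau\ge(sm/2eN)^s\ge e^{9N}$, and \eqref{eq:term} is at most $e^{-N+o(N)}$.

Suppose that $s<\eta N$. Then $\binom Ns^2e^{6s}\le2^{\eps N/4}$. The product of the hook lengths in row $i$ of $\mu$ is at most $(\mu_i+m-1)!/(m-1)!\le\mu_i!\,(N+1)^m$. Therefore
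$$
(N+1)^{m^2}f^\mu\ge\prod_{i=2}^m\binom{\mu_1+\dots+\mu_i}{\mu_i}
\ge2^{\mu_2+\dots+\mu_m}\ge2^{\eps N/2},
$$
and \eqref{eq:term} is at most $2^{-\eps N/4}e^{o(N)}$.

Both bounds are uniform in $\lambda$, and $N$ has only $e^{o(N)}$ partitions.
\end{proof}

\section{Moments of Gaussian permanents}

\subsection{The asymptotic formula}

Recall the numbers $c_m$ from \eqref{eq:intromain}. The expansion
$$
\log c_m=\frac12\sum_{j\ge0}\frac{(m-1)^{-2j}}{j+1}
$$
shows that they decrease to $\sqrt e$.

\begin{thm}\label{thm:main}
If $nl\to\infty$ with $n,l\ge3$, then $R(n,l)-c_{\min(n,l)}\to0$. In particular,
$$
\E|\per X|^{2l}\sim\sqrt e\;\frac{n!^{2l}\,l!^{2n}}{(nl)!}
\qquad\text{as }\min(n,l)\to\infty .
$$
\end{thm}

Since $c_m\le16/9$, we have the following consequence.

\begin{cor}\label{cor:bounded}
The ratio $R(n,l)$ is bounded on the set of pairs $n,l\ge3$. It is less than $2$ for all but finitely many of these pairs.
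\end{cor}

Besides the estimates of Section 3, the proof needs two propositions. The first one supplies the lower bound. It concerns the matrix coefficient
$$
Y(g)=\frac1{\sqrt2\,l}\sum_{\omega,\omega'\in\Omega}y_K(\omega,\omega')\,y_K(g\omega,g\omega')
\qquad(g\in G).
$$
Up to centering and scaling, $Y(g)$ counts the pairs of cards that share a row both before and after $g$. Let $\zeta$ be a standard real Gaussian variable.

\begin{prop}\label{prop:clt}
Let $\min(n,l)\to\infty$. Under $\sU$, the variable $Y$ converges to $\zeta$ in distribution and in all moments. Under $\sP_3$, it converges in distribution to $\zeta+1/\sqrt2$.
\end{prop}

The second one covers the case where a parameter stays bounded. This is the regime of the saddle point computation in \cite{FMPPS}, and we include a proof for completeness.

\begin{prop}\label{prop:fixed}
For fixed $n\ge3$, $R(n,l)\to c_n$ as $l\to\infty$.
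\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

Passing to subsequences, we may assume that $\min(n,l)$ is constant or tends to infinity. The first case follows from Proposition \ref{prop:fixed} and the symmetry of $R$. So let $\min(n,l)\to\infty$.

Put $\eps=10^{-24}$. If $n,l\ge1/\eps$ and $1/\eps\le d\le\eps N$, Theorem \ref{thm:low}\,(1) gives $R_d\le2^{-d}$. The levels above $\eps N$ contribute $o(1)$ by Theorem \ref{thm:high}. Hence Theorem \ref{thm:low}\,(2) implies
\begin{equation}\label{eq:upper}
\limsup R(n,l)\le\sum_{j\ge0}\frac1{2^jj!}=\sqrt e .
\end{equation}

For the lower bound we compare the second moment with the part explained by $Y$, as in small subgraph conditioning \cite{J}. Let
$$
\Lambda=\exp\bigl(\zeta/\sqrt2-1/4\bigr).
$$
This is the likelihood ratio of the two limit laws in Proposition \ref{prop:clt}, and $\E\Lambda^2=\sqrt e$. For a bounded continuous real function $\varphi$, that proposition and \eqref{eq:plancherel} give
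\begin{equation}\label{eq:ssc}
\begin{split}
\E_{\sU}\bigl(p_3-\varphi(Y)\bigr)^2
&=R(n,l)-2\,\E_{\sP_3}\varphi(Y)+\E_{\sU}\varphi(Y)^2\\
&=R(n,l)-\sqrt e+\E\bigl(\Lambda-\varphi(\zeta)\bigr)^2+o(1).
\end{split}
\end{equation}
The left side is nonnegative, and $\E(\Lambda-\varphi(\zeta))^2$ can be made arbitrarily small by the choice of $\varphi$. Thus $\liminf R(n,l)\ge\sqrt e$, which proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop:clt}}

We compute the $q$-th moments for a fixed $q\ge1$.

First let $g$ be uniform. For a multigraph $\Gamma$ with $q$ edges and no isolated vertices, put
$$
\hom(\Gamma)=\sum_{\xi:V(\Gamma)\to\Omega}\ \prod_{uv\in E(\Gamma)}y_K(\xi(u),\xi(v)).
$$
Let $\inj(\Gamma)$ be the same sum restricted to injective $\xi$. A set partition $\pi$ of $[2q]$ defines a multigraph $\Gamma_\pi$ on its blocks, with one edge joining the blocks of $2t-1$ and $2t$ for each $t\in[q]$. Sorting $2q$-tuples of cells by their coincidences, we obtain
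\begin{equation}\label{eq:moments}
(\sqrt2\,l)^q\,\E_{\sU}Y^q=\sum_\pi\frac{\inj(\Gamma_\pi)^2}{N^{\underline{|\pi|}}}.
\end{equation}

The number $\hom(\Gamma)$ vanishes if $\Gamma$ has a loop or a vertex of degree one. Otherwise, if $\Gamma$ has $v$ vertices and $c$ components, then $2c\le v\le q$. Use the bound $|y_K(\omega,\omega')|\le\boldsymbol1[\row(\omega)=\row(\omega')]+1/n$ and expand the product. Deleting an edge creates at most one new component, so $|\hom(\Gamma)|\le2^qn^cl^v$. Hence
\begin{equation}\label{eq:hom}
\hom(\Gamma)^2/N^v\le4^qn^{2c-v}l^v\le4^ql^q .
\end{equation}
The middle term is $o(l^q)$ unless $2c=v=q$, that is, unless $\Gamma$ is a disjoint union of double edges. In that case $\hom(\Gamma)=\|y_K\|^q$. As $\|y_K\|^2\sim nl^2$, we then have $\hom(\Gamma)^2/N^v\sim l^q$.

By M\"obius inversion, $\inj(\Gamma)-\hom(\Gamma)$ is a fixed linear combination of numbers $\hom(\Gamma')$, where $\Gamma'$ has $q$ edges and fewer vertices than $\Gamma$. By \eqref{eq:hom}, replacing $\inj$ with $\hom$ changes \eqref{eq:moments} by $o(l^q)$. The number of $\pi$ for which $\Gamma_\pi$ is a disjoint union of double edges is $2^{q/2}(q-1)!!$ for even $q$, and zero for odd $q$. Therefore $\E_{\sU}Y^q\to\E\zeta^q$.

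Next consider $\sP_3$. Since $Y$ is $K$-biinvariant, its law is that of $Y(h)$ for a uniform element $h=(\sigma_1,\dots,\sigma_l)$ of $H$. Put
$$
\xi_{jj'}=\fix(\sigma_j^{-1}\sigma_{j'})-1=\chi^{(n-1,1)}(\sigma_j^{-1}\sigma_{j'}),
$$
where $\fix$ counts fixed points. Expanding the definition of $Y$ gives
$$
\sqrt2\,l\,Y(h)=\sum_{j\ne j'}\fix(\sigma_j^{-1}\sigma_{j'})-\vartheta N(l-1)
=2\sum_{j<j'}\xi_{jj'}+\frac{l(l-1)(n-1)}{N-1}.
$$
The last term is asymptotic to $l$. It remains to show that the moments of $(\sqrt2/l)\sum_{j<j'}\xi_{jj'}$ tend to those of $\zeta$.

A product of $q$ variables $\xi_{jj'}$ corresponds to a multigraph with $q$ edges and vertices in $[l]$. Its expectation is bounded in terms of $q$, because each moment of $\fix$ is bounded uniformly in $n$. The expectation is zero if some vertex has degree one. The products involving fewer than $q$ vertices contribute $O(l^{q-1})$ in total. The remaining multigraphs are disjoint unions of cycles. By the orthogonality relations, a cycle of length $t$ contributes the factor $(n-1)^{2-t}$. So, up to $o(l^q)$, only unions of double edges count. For even $q$ they contribute $(1+o(1))(q-1)!!\,(l^2/2)^{q/2}$, and for odd $q$ there are none. This is the required limit. \qed

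\subsection{Proof of Proposition \ref{prop:fixed}}

We use the following theorem of Carlen, Lieb and Loss \cite[Theorem 1.1]{CLL}. A complex $n\times n$ matrix $W$ with columns $W_j$ satisfies
$$
|\per W|\le n!\,n^{-n/2}\prod_j\|W_j\|.
$$
If $n\ge3$ and no column is zero, equality holds exactly when $W$ has rank one and the entries within each column have equal moduli.

Write $\|W\|^2=\tr W^*W$. The substitution $X=\sqrt{l/n}\,W$ gives
$$
\E|\per X|^{2l}=\Bigl(\frac l{\pi n}\Bigr)^{n^2}\Bigl(\frac ln\Bigr)^{nl}
\int_{\C^{n\times n}}e^{l\Psi(W)}\,dW,\qquad
\Psi(W)=\log|\per W|^2-\frac{\|W\|^2}n .
$$
Put $x=\|W\|^2/n^2$. The quoted theorem and the inequality of the means give
$$
\Psi(W)\le2\log n!+n\log x-nx\le2\log n!-n.
$$
Equality holds throughout exactly on the torus of matrices $(e^{\sqrt{-1}(\theta_i+\theta'_j)})_{i,j}$. With $\theta'_n=0$, this parametrization is bijective and has Gram determinant $n^{2n-2}$. So the torus has volume $(2\pi)^{2n-1}n^{n-1}$. Multiplication of rows and columns by phases preserves $\Psi$ and the metric, and is transitive on the torus. It therefore suffices to expand $\Psi$ at the all-ones matrix $W_0$.

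Write $\Delta=\Delta_0+\Delta_1+\Delta_2$ orthogonally, where $\Delta_0$ is constant, $\Delta_1$ has entries $\gamma_i+\gamma'_j$ with $\sum\gamma_i=\sum\gamma'_j=0$, and $\Delta_2$ has zero row and column sums. The three spaces have complex dimensions $1$, $2n-2$ and $(n-1)^2$. Let $S$ be the sum of the entries of $\Delta$, and let $q_t$ be the sum of the squares of the entries of $\Delta_t$. The quadratic term of $\per(W_0+\Delta)/n!$ is
$$
\frac1{2n(n-1)}\sum_{i\ne i',\,j\ne j'}\Delta_{ij}\Delta_{i'j'}
=\frac{(n-1)^2q_0-(n-1)q_1+q_2}{2n(n-1)}.
$$
The linear term is $S/n$, and $S^2=n^2q_0$. Hence
$$
\log\frac{\per(W_0+\Delta)}{n!}=\frac Sn-\frac{q_0+q_1}{2n}+\frac{q_2}{2n(n-1)}+O(\|\Delta\|^3).
$$
It follows that, up to $O(\|\Delta\|^3)$, the difference $\Psi(W_0)-\Psi(W_0+\Delta)$ equals
$$
\frac1n\Bigl\{2\|\re(\Delta_0+\Delta_1)\|^2
+\Bigl(1-\frac1{n-1}\Bigr)\|\re\Delta_2\|^2
+\Bigl(1+\frac1{n-1}\Bigr)\|\im\Delta_2\|^2\Bigr\}.
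$$
For $n\ge3$, the kernel of this quadratic form is precisely the tangent space of the torus. Laplace's method in the normal directions gives
\begin{align*}
\E|\per X|^{2l}
&\sim\Bigl(\frac l{\pi n}\Bigr)^{n^2}\Bigl(\frac l{en}\Bigr)^{nl}n!^{2l}\,
(2\pi)^{2n-1}n^{n-1}\Bigl(\frac{\pi n}{2l}\Bigr)^{n-1/2}\Bigl(\frac{\pi n}l\Bigr)^{(n-1)^2}c_n\\
&=c_n\,n!^{2l}\Bigl(\frac l{en}\Bigr)^{nl}(2\pi l)^{n-1/2}n^{-1/2}.
\end{align*}
By Stirling's formula, this is asymptotic to $c_n\,n!^{2l}l!^{2n}/(nl)!$. \qed

\section{The square lattice shuffle}

\subsection{The number of rounds}

We write $\dtv(\sP_r,\sU)=\frac12\E_{\sU}|p_r-1|$. This distance and $\max_G|p_r-1|$ are both nonincreasing in $r$.

\begin{thm}\label{thm:shuffle}
Let $n,l\ge3$ and $N=nl\to\infty$.
\begin{enumerate}
\item[\upshape(1)] If $\min(n,l)\to\infty$, then $p_3$ converges in distribution under $\sU$ to $\exp(\zeta/\sqrt2-1/4)$, and $\dtv(\sP_3,\sU)\to\erf(1/4)$.
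\item[\upshape(2)] For fixed $r\ge4$,
$$
\E_{\sU}(p_r-1)^2=\tfrac12N^{3-r}\bigl(1+O(N^{-1/2})\bigr).
$$
In particular $\dtv(\sP_4,\sU)=O(N^{-1/2})$.
\item[\upshape(3)] If $n=l$ and $r\ge4$ is fixed, then $\dtv(\sP_r,\sU)\sim N^{(3-r)/2}/(2\sqrt\pi)$.
\item[\upshape(4)] We have $\max_G|p_6-1|=O(N^{-1/2})$. On the other hand, the value of $p_5$ at the identity is $R(n,l)\ge\sqrt e-o(1)$.
\end{enumerate}
\end{thm}

Part (1) has a consequence for random graphs. To $g\in G$ attach the bipartite multigraph on two copies of $[n]$ with an edge from $\row(\omega)$ to $\row(g\omega)$ for each cell $\omega$. Under $\sU$ this is the bipartite configuration model of degree $l$. Under $\sP_3$ it is the union of $l$ independent uniform perfect matchings. Two sequences of laws are \emph{mutually contiguous} if the same sequences of events have probability tending to zero under both.

\begin{cor}\label{cor:contig}
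If $\min(n,l)\to\infty$, these two random multigraphs are mutually contiguous, and the total variation distance between them tends to $\erf(1/4)$.
\end{cor}

\begin{proof}
The limit of $p_3$ is almost surely positive and has mean one. So $\sP_3$ and $\sU$ are mutually contiguous by Le Cam's first lemma \cite[Lemma 6.4]{V}, and the same holds for their images. The multigraph determines the double coset $KgK$, and $p_3$ is constant on double cosets. Hence the total variation distance is unchanged on passing to multigraphs.
\end{proof}

For fixed degree, contiguity results of this kind go back to \cite{J,MRRW}, and a recent extension to hypergraphs is \cite{FP}. Couplings between such models for growing degree are studied in \cite{GIP}.

\subsection{Proof of Theorem \ref{thm:shuffle}}

(1) Since $R(n,l)\to\sqrt e$, equation \eqref{eq:ssc} gives
$$
\E_{\sU}\bigl(p_3-\varphi(Y)\bigr)^2\to\E\bigl(\Lambda-\varphi(\zeta)\bigr)^2.
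$$
The right side can be made arbitrarily small, and $\varphi(Y)$ converges in distribution to $\varphi(\zeta)$. Hence $p_3$ converges in distribution to $\Lambda$. The second moments are bounded, so $\dtv(\sP_3,\sU)\to\frac12\E|\Lambda-1|$. This is the total variation distance between the laws of $\zeta$ and $\zeta+1/\sqrt2$, which equals $\erf(1/4)$.

(2) By Rasala's list of minimal degrees \cite{R}, for large $N$ every $\lambda$ with $\lambda_1\le N-3$ and $\ell(\lambda)\le N-3$ satisfies $f^\lambda\ge N(N-1)(N-5)/6$. Combining this with \eqref{eq:length} and Corollary \ref{cor:bounded}, we obtain
\begin{equation}\label{eq:norm}
\|T_\lambda\|\le\bigl(R(n,l)/f^\lambda\bigr)^{1/2}=O(N^{-3/2})
\end{equation}
for the operator norm, uniformly over all $\lambda$ of level at least three. In \eqref{eq:plancherel} these partitions therefore contribute at most
$$
R(n,l)\cdot O(N^{-3(r-3)/2})=O(N^{3-r}N^{-1/2}).
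$$
By Lemma \ref{lem:two}, levels one and two contribute $\frac12N(N-3)N^{1-r}$. This proves the formula, and the bound on $\dtv$ follows by the Cauchy--Schwarz inequality.

(3) By Fourier inversion,
\begin{equation}\label{eq:inversion}
p_r(g)-1=\sum_{\lambda\ne(N)}f^\lambda\tr_{\Sp\lambda}(g^{-1}\sP_r).
\end{equation}
The proof of (2) shows that the terms with $\lambda\ne(N-2,2)$ have total $L^2(\sU)$-norm $o(N^{(3-r)/2})$. The remaining term has norm asymptotic to $N^{(3-r)/2}/\sqrt2$. By Lemma \ref{lem:two}, it is a multiple of $\langle y_K,gy_K\rangle$ for odd $r$, and of $\langle y_K,gy_H\rangle$ for even $r$.

Since $n=l$, we have $y_H=g_0y_K$, where $g_0\in G$ transposes the array. So this term is a multiple of $Y(g)$ or of $Y(gg_0)$. By Proposition \ref{prop:clt}, the ratio of its $L^1$-norm to its $L^2$-norm tends to $\sqrt{2/\pi}$. This gives (3).

(4) The trace norm of $\sP_6$ on $\Sp\lambda$ is $\tr T_\lambda^{5/2}$. By \eqref{eq:inversion}, Lemma \ref{lem:two} and \eqref{eq:norm},
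$$
\max_G|p_6-1|\le\sum_{\lambda\ne(N)}f^\lambda\tr T_\lambda^{5/2}
\le R(n,l)\max_{\lambda\ne(N)}\|T_\lambda\|^{1/2}=O(N^{-1/2}).
$$
Finally, $\sP_5=(e_Ke_He_K)^2$. So the value of $p_5$ at the identity is $\sum_\lambda f^\lambda\tr T_\lambda^2=R(n,l)$, and Theorem \ref{thm:main} applies. \qed

\section{Remarks on the remaining problems}

\subsection{The constant $2$}\label{sec:two}

Corollary \ref{cor:bounded} reduces part (B) of Nezami's conjecture to finitely many pairs, but we have not checked these pairs. The exact computations in \cite{N} cover $n=3$, $l\le100$ and $n=4$, $l\le10$. Our argument for growing $n$ and $l$ applies only when both exceed $10^{24}$, so the gap is far too large for direct computation. Closing it would require much sharper constants in Section 3, and explicit error terms in Proposition \ref{prop:fixed}. Nezami also expects the convergence in (A) to be fast, and we have not established a rate.

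\subsection{Submatrices of unitary matrices}

In \cite{N} the expansion of Proposition \ref{prop:expansion} is extended to $n\times n$ submatrices of a Haar-distributed unitary matrix of order $m$. The term for $\lambda$ is then divided by the content polynomial $\prod_{(i,j)\in\lambda}(m+j-i)$. When $m$ is comparable to $n$, these weights strongly favour the high levels, and Theorem \ref{thm:high} is too weak to control them. This range includes the Hunter-Jones conjecture on the permanent of a full unitary matrix, also stated in \cite{N}. It calls for finer information on the transition matrices of partitions with many rows.

\end{document}
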